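\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\ind}{{\bf 1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Empty balls of critical branching random walks: optimal conditions and R\'ev\'esz's conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_n$ be the distance from the origin to generation $n$ of a critical branching random walk in $\R^d$ whose ancestors form a Poisson process of unit intensity. Suppose that the offspring variance is finite. For $d=2$, Zhang (2025) obtained the limit law of $R_n/\sqrt n$ conjectured by R\'ev\'esz, under a fourth moment assumption on the step size $X$. We prove that $R_n/\sqrt n$ has a limit law on $(0,\infty)$ if and only if
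$$\EE[|X|^2]<\infty\quad\text{and}\quad\lim_{x\to\infty}x^2\log x\,\PP(|X|>x)=0.$$
For $d\geq3$ and non-degenerate $X$, the same conditions are necessary and sufficient for the other conjecture of R\'ev\'esz, that $-\log\lim_n\PP(R_n\geq r)\sim C_dr^{d-2}$ as $r\to\infty$. We determine the growth of $C_d$ as $d\to\infty$, and it exceeds the conjectured one by a factor of order $d$. Necessary and sufficient conditions are also given for $d=1$ and for offspring laws in a stable domain of attraction.
\end{abstract}

\end{frontmatter}

\section{Introduction and Main results}
\subsection{Introduction}
We study a branching random walk $\{Z_n\}_{n\geq0}$ in $\R^d$ with offspring law $\{p_k\}_{k\geq0}$ and step size $X$. The initial state $Z_0$ is a Poisson random measure with Lebesgue intensity. In each unit of time, every particle is replaced by a number of children drawn from $\{p_k\}_{k\geq0}$, and each child is displaced from its parent by a copy of $X$. All these choices are independent. If $|w|$, $X_w$ and $S_w$ denote the generation, the displacement and the position of a particle $w$, then
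$$Z_n=\sum_{|w|=n}\delta_{S_w}.$$
Our only standing assumption is
$$\sum_{k\geq0}kp_k=1\quad\text{and}\quad p_1<1.$$
The offspring variance is denoted by $\sigma^2\in(0,\infty]$. The step size need not be centered or integrable. We call it \emph{non-degenerate} if its law is not carried by an affine hyperplane. Let $B(r)$ be the open ball of radius $r$ about the origin, and let $\omega_d=\pi^{d/2}/\Gamma(d/2+1)$ be the volume of $B:=B(1)$. The radius of the largest empty ball is
$$R_n:=\sup\{r>0:Z_n(B(r))=0\},\qquad\sup\emptyset:=0.$$

R\'ev\'esz \cite{reves02} considered the branching Wiener process, where $p_0=p_2=1/2$ and $X$ is standard normal. He found the limit law of $R_n/n$ for $d=1$ and two-sided bounds for $d\geq2$. His conjectures, in the form recorded in \cite{zhang25,zx24}, are the following.

\smallskip
\noindent(i) For $d=2$,
\begin{align}\label{conj2}
\lim_{n\to\infty}\PP(R_n\geq r\sqrt n)=e^{-F_2(r)}\in(0,1),\quad r>0,
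\end{align}
and $F_2(r)\sim\pi r^2$ as $r\to\infty$.

\noindent(ii) For $d\geq3$,
\begin{align}
&\lim_{n\to\infty}\PP(R_n\geq r)=e^{-F_d(r)}\in(0,1),\quad r>0,\label{conj3a}\\
&F_d(r)\sim C_dr^{d-2}\quad\text{as }r\to\infty,\label{conj3b}\\
&C_d\sim\omega_d^{(d-2)/d}\quad\text{as }d\to\infty.\label{conj3c}
\end{align}
Hu \cite{hu05} proved (\ref{conj3a}). Zhang and Xiong \cite{zx24} proved the analogues of (\ref{conj2})--(\ref{conj3b}) for super-Brownian motion, which has an exact scaling property. Xiong and Zhang \cite{xz23} treated branching random walks under moment assumptions and obtained two-sided bounds for $d=2$. Zhang \cite[Theorem 1.1]{zhang25} then proved (\ref{conj2}) when $\sigma^2<\infty$, under a fourth moment assumption on $X$. He also treated offspring laws with infinite variance \cite[Theorem 1.2]{zhang25}. Statement (\ref{conj3b}) is listed there as unproved, and we know of no later work on (\ref{conj3b}) or (\ref{conj3c}).

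The fourth moment enters \cite{zhang25} through the maximal displacement of the walk, a subject which goes back to Lalley and Shao \cite{ls15}. Leh\'ericy \cite{lehericy} has since obtained the tail of the one-dimensional maximum under the condition $\PP(X>x)=o(x^{-4})$. Hou and Zhu \cite{hz26} have treated all dimensions, again with a fourth moment when $\sigma^2<\infty$. Fixed target sets, as opposed to large balls, are studied by Rapenne \cite{rapenne} for $d\geq3$ and by Bai, Chen and Lin \cite{bcl26} for $d=2$.

This article goes beyond \cite{zhang25} in three directions. First, we find the exact condition on $X$ for (\ref{conj2}). It is only slightly stronger than finite variance, but finite variance is not enough. Second, we prove (\ref{conj3b}) under the same condition, which is again necessary, and we disprove and correct (\ref{conj3c}). Third, we replace the moment assumptions for $d=1$ and for stable offspring laws by necessary and sufficient ones.

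\subsection{Main results}
The limits are described by super-Brownian motion; see \cite{Li} for background. Let ${\bf C}$ be a non-negative definite matrix, and let $\{T_t\}_{t\geq0}$ be the semigroup of the Brownian motion with covariance ${\bf C}$ at time $1$. Let $\psi(u)=\ell u^{1+\beta}$ with $\ell>0$ and $\beta\in(0,1]$. For bounded measurable $g\geq0$, the equation
\begin{align}\label{mild}
V_tg=T_tg-\int_0^tT_{t-s}\psi(V_sg)\,ds,\quad t\geq0,
\end{align}
has a unique bounded non-negative solution. The super-Brownian motion $\{\mathcal X_t\}_{t\geq0}$ with branching mechanism $\psi$ satisfies $\EE_{\delta_x}[e^{-\mathcal X_t(g)}]=e^{-V_tg(x)}$. Put
$$I_\psi(t,r):=-\int_{\R^d}\log\PP_{\delta_x}(\mathcal X_t(B(r))=0)\,dx,\qquad I_\psi(\infty,r):=\lim_{t\to\infty}I_\psi(t,r).$$
In Theorems \ref{th2}--\ref{thstable}, ${\bf C}$ is the covariance matrix of $X$ whenever $\EE[|X|^2]<\infty$. It may be singular unless $X$ is assumed to be non-degenerate.

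\begin{theorem}\label{th2}
Assume $d=2$ and fix $r>0$.\\
(i) If $\sigma^2<\infty$ and $\EE[|X|^2]<\infty$, then
$$\limsup_{n\to\infty}\PP\Big(\frac{R_n}{\sqrt n}\geq r\Big)=e^{-F_2(r)}\in(0,1),$$
where $F_2(r):=I_\psi(1,r)$ with $\psi(u)=\sigma^2u^2/2$. The upper limit is a limit if and only if
\begin{align}\label{tail}
\lim_{x\to\infty}x^2\log x\,\PP(|X|>x)=0.
\end{align}
The function $F_2$ is continuous, $F_2(0+)=0$, and $F_2(r)\sim2\pi r^2/\sigma^2$ as $r\to\infty$.\\
(ii) If $\sigma^2<\infty$ and $\EE[|X|^2]=\infty$, then $\lim_n\PP(R_n\geq r\sqrt n)=0$.\\
(iii) If $\sigma^2=\infty$ and $\EE[|X|^2]<\infty$, then $\limsup_n\PP(R_n\geq r\sqrt n)=1$.

Hence, if at least one of $\sigma^2$ and $\EE[|X|^2]$ is finite, then $R_n/\sqrt n$ converges in law to a $(0,\infty)$-valued random variable if and only if both are finite and (\ref{tail}) holds.
\end{theorem}

\begin{remark}
The condition $\EE[|X|^2\log^+|X|]<\infty$ implies (\ref{tail}), and the power of the logarithm cannot be lowered. Put $x_j=\exp(2^j)$. Let $\eta$ equal $x_j$ with probability $2^{-j}x_j^{-2}$ for $j\geq1$, and $0$ otherwise. Let $X=(\EE[\eta]-\eta,\eta')$, where $\eta'$ is an independent uniform sign. Then $\EE[|X|^2(\log^+|X|)^\gamma]<\infty$ for every $\gamma\in[0,1)$, but (\ref{tail}) fails, so $R_n/\sqrt n$ has no limit law. This $X$ is centered and non-degenerate, and its coordinates are bounded above. Thus the moment assumption of \cite[Theorem 1.1]{zhang25}, which is printed for the positive parts of the coordinates, must be read as two-sided. Both sides are used in its proof.
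\end{remark}

\begin{remark}
The mechanism is written $\sigma^2u^2$ in \cite{zhang25}. With the normalization (\ref{mild}), Kolmogorov's estimate for the survival probability forces $\sigma^2u^2/2$. For the branching Wiener process we therefore get $F_2(r)\sim2\pi r^2$ rather than $\pi r^2$. This agrees with R\'ev\'esz's own bounds \cite[Theorem 2]{reves02}, as quoted in \cite{zx24}. For ${\bf C}$ the identity, the asymptotics of $I_\psi(1,r)$ are due to \cite[Theorem 1.2]{zx24}.
\end{remark}

The next theorem settles (\ref{conj3b}) and (\ref{conj3c}).

\begin{theorem}\label{th3}
Assume that $d\geq3$, $\sigma^2<\infty$ and $X$ is non-degenerate. Then (\ref{conj3a}) holds, and $F_d$ has the following properties.\\
(i) If $\EE[|X|^2]<\infty$, then
$$\liminf_{r\to\infty}\frac{F_d(r)}{r^{d-2}}=C_d\in(0,\infty),$$
where $C_d:=I_\psi(\infty,1)$ with $\psi(u)=\sigma^2u^2/2$. The lower limit is a limit if and only if (\ref{tail}) holds.\\
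(ii) If $\EE[|X|^2]=\infty$, then $F_d(r)/r^{d-2}\to\infty$ as $r\to\infty$.\\
(iii) Let ${\bf C}$ be the identity matrix. There is an absolute constant $c_*\in[1/8,\infty)$, defined in (\ref{cstar}) below, such that
$$\lim_{d\to\infty}\frac{\sigma^2C_d}{d^2\omega_d}=2c_*.$$
In particular, $\sigma^2C_d/\omega_d^{(d-2)/d}\sim4\pi ec_*d$, and (\ref{conj3c}) is false.
\end{theorem}

To allow infinite variance, put $f(s):=\sum_kp_ks^k$ and consider the assumption
\begin{align}\label{H}
\Psi(s):=f(1-s)-1+s=s^{1+\beta}L(s),\quad s\in(0,1],
\end{align}
where $\beta\in(0,1]$ and $L$ is slowly varying at $0$. If $\sigma^2<\infty$, it holds with $\beta=1$ and $L(0+)=\sigma^2/2$. We write $\PP_{\delta_x}$ for the law of the walk started from one particle at $x$, and ${\bf P}:=\PP_{\delta_0}$, with expectation ${\bf E}$. Set
$$q_n:={\bf P}(Z_n(\R^d)>0),\qquad G_n:=\sum_{k=0}^nq_k.$$
Finally, $\Phi(t)$ stands for $I_\psi(t,1)$ with $\psi(u)=u^{1+\beta}/\beta$, for $t\in(0,\infty]$.

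\begin{theorem}\label{thstable}
Assume $d\geq1$ and (\ref{H}).\\
(i) Let $d\beta<2$ and $b_n:=q_n^{-1/d}$. For each $r>0$,
$$\lim_{n\to\infty}\PP\Big(\frac{R_n}{b_n}\geq r\Big)=e^{-\omega_dr^d}\quad\Longleftrightarrow\quad\PP(|X|>b_n)=o(q_n/G_n).$$
If $\beta<1$, the condition reads $x^d\,\PP(|X|>x)\to0$. If $d=1$ and $\sigma^2<\infty$, it reads $x\log x\,\PP(|X|>x)\to0$.\\
(ii) Let $d\beta=2$, $\beta<1$, $L(0+)=\ell\in(0,\infty)$ and $\psi(u)=\ell u^{1+\beta}$. If $\EE[|X|^2]<\infty$, then for each $r>0$,
$$\lim_{n\to\infty}\PP\Big(\frac{R_n}{\sqrt n}\geq r\Big)=e^{-I_\psi(1,r)}\quad\Longleftrightarrow\quad\lim_{x\to\infty}x^d\,\PP(|X|>x)=0.$$
If $\EE[|X|^2]=\infty$, then $R_n/\sqrt n\to0$ in probability.\\
(iii) Let $d\beta>2$ and let $X$ be non-degenerate. Then (\ref{conj3a}) holds. If $\EE[|X|^2]<\infty$, then $\Phi(\infty)\in(0,\infty)$ and
$$\lim_{r\to\infty}\frac{F_d(r)}{r^dq_{\lfloor r^2\rfloor}}=\Phi(\infty)\quad\Longleftrightarrow\quad\PP(|X|>x)=o\big(q_{\lfloor x^2\rfloor}/G_{\lfloor x^2\rfloor}\big).$$
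If $\EE[|X|^2]=\infty$, the ratio on the left tends to infinity.
\end{theorem}

\begin{remark}
The limits in (i) and (ii) are those of \cite[Theorem 1.2]{zhang25}, up to a constant factor in $b_n$. They are obtained there for $\beta<1$, with a moment of order greater than $(d+d\beta)\vee2$ in (i) and of order $d+2$ in (ii). For $d=1$ and $\sigma^2<\infty$, a moment of order greater than $2$ is assumed in \cite{xz23}. Versions of (\ref{conj3a}) are in \cite{hu05,xz23,zhang25}; the new content of (iii) is the behaviour for large $r$. We do not treat the planar case in which both variances are infinite beyond what (i) covers, nor the case $d\beta=2$ when $L$ has no limit in $(0,\infty)$, except as in Theorem \ref{th2} (iii).
\end{remark}

All the tail conditions have one explanation. Given survival, the ancestral lines of generation $n$ contain about $G_n/q_n$ steps, which is of order $n\log n$ when $\sigma^2<\infty$. The conditions say that none of these steps is as long as the radius of the ball. The all-time maximum is affected by every step in the tree, of which there are about $n^2$, and this is why it requires more.

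We therefore avoid maximal displacements. The Poisson property gives
\begin{align}\label{poisson}
\PP(R_n\geq r)=e^{-\Lambda_n(B(r))},\qquad\Lambda_n(A):=\int_{\R^d}\PP_{\delta_x}(Z_n(A)>0)\,dx,
\end{align}
and the integrand solves a nonlinear recursion which is a contraction in $L^1$. The upper bound on $\Lambda_n$ comes from testing the recursion against a high power of a cut-off function. This device is borrowed from semilinear parabolic equations; see for instance Baras and Pierre \cite{bp84}. Necessity comes from L\'evy's inequality, applied to the steps on the ancestral lines. As in \cite{xz23,zhang25}, the limit is identified by comparison with super-Brownian motion.

These arguments give the following theorem, on which the others rest. We shall see that $\Lambda_n(A)$ decreases in $n$ to a limit $\Lambda_\infty(A)$. Let $\{S_j\}_{j\geq0}$ be the random walk with step $X$ started from $0$, and put
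$$\alpha:=d+2+4/\beta,\qquad\tau(\rho):=\EE\big[|X/\rho|^\alpha\wedge1\big],\qquad a_\rho:=\EE\big[X\ind_{\{|X|\leq\rho\}}\big].$$

\begin{theorem}\label{thkey}
Assume (\ref{H}). Let $(N,\rho,n)$ run through a sequence with $N\in\mathbb N$, $N\to\infty$ and $\rho\to\infty$, of one of the following types:\\
\indent(a) $n\in\mathbb N$ and $n/N\to t\in(0,\infty)$;\\
\indent(b) $n=t=\infty$, $N=\lfloor\rho^2\rfloor$, $d\beta>2$ and $X$ is non-degenerate.\\
Put $\mu:=\Lambda_n(B(\rho))/(\rho^dq_N)$. In (i)--(iii), suppose that
\begin{align}\label{D}
(S_N-Na_\rho)/\rho\ \text{ converges in law to }\ \mathcal N(0,{\bf C})
\end{align}
for some non-negative definite ${\bf C}$, and define $\Phi$ with this matrix.\\
(i) We have $\liminf\mu\geq\Phi(t)$.\\
(ii) If $\tau(\rho)G_N/q_N\to0$, then $\mu\to\Phi(t)$.\\
(iii) If $\liminf\PP(|X|>13\rho)G_N/q_N>0$, then $\liminf\mu>\Phi(t)$.\\
(iv) If $N=\lfloor\rho^2\rfloor$ and $\EE[|X|^2]=\infty$, then $\mu\to\infty$.
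\end{theorem}

Section \ref{seckey} contains the proof of Theorem \ref{thkey}. Theorems \ref{th2} and \ref{th3} are proved in Section \ref{secfinite}, and Theorem \ref{thstable} in Section \ref{secstable}.

\section{Proof of Theorem \ref{thkey}: Hitting a Large Ball}\label{seckey}
We begin with the recursion. The function $\Psi'(s)=1-f'(1-s)$ is non-decreasing and concave, vanishes at $0$, and is less than $1$ on $[0,1)$. Hence $h(s):=\Psi(s)/s$ is non-decreasing and $h\leq\Psi'\leq2h$. Put $Q(s):=s-\Psi(s)$. Given a random vector $\xi$ and a measurable $g:\R^d\to[0,1]$, define
$$Pg(x):=\EE[g(x+\xi)],\qquad Ug:=Q(Pg),\qquad M_n(g):=\|U^ng\|_1,$$
where $\|\cdot\|_1$ is the norm of $L^1(\R^d)$. The map $U$ preserves order, and $Ug\leq Pg$. Since $P$ preserves integrals, $M_n(g)$ decreases to a limit $M_\infty(g)$.

Conditioning on the first generation shows that $U^n\ind_A(x)$ is the probability that generation $n$ charges $A$, for the walk with step $\xi$ started from $x$. In particular $U^n\ind_A\leq q_n$. With $\xi=X$ we get $\Lambda_n(A)=M_n(\ind_A)$, which proves the monotonicity of $\Lambda_n(A)$.

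\begin{lemma}\label{lemmass}
For integrable $0\leq g'\leq g\leq1$ and $n\in\mathbb N\cup\{\infty\}$,
$$\|g-g'\|_1\prod_{0\leq j<n}\Big(1-\Psi'\big(\|PU^jg\|_\infty\big)\Big)\leq M_n(g)-M_n(g')\leq\|g-g'\|_1.$$
\end{lemma}
\begin{proof}
For $s'\leq s$ we have $(1-\Psi'(s))(s-s')\leq Q(s)-Q(s')\leq s-s'$. Apply this with $s=PU^jg(x)$ and $s'=PU^jg'(x)$, integrate over $x$, and iterate.
\end{proof}

In the rest of this section we assume (\ref{H}). By Slack \cite[Lemma 2]{slack},
\begin{align}\label{slack}
\lim_{n\to\infty}nh(q_n)=1/\beta.
\end{align}
Thus $q_n$ is regularly varying with index $-1/\beta$. If $\beta<1$, then $G_n$ converges. In all cases $G_n$ is slowly varying and $nq_n=o(G_n)$; see \cite[Proposition 1.5.9a]{bgt} for $\beta=1$. Fix $\beta'\in(0,\beta)$, chosen so that $d\beta'>2$ if $d\beta>2$. Potter's bounds \cite[Theorem 1.5.6]{bgt} and (\ref{slack}) give, for each $z_0>0$ and all large $N$,
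\begin{align}
N\Psi'(zq_N)&\leq C_{z_0}z^{\beta'},\quad0\leq z\leq z_0,\label{potterup}\\
Nh(zq_N)&\geq cz^{\beta/2},\quad1\leq z\leq1/q_N.\label{potterlow}
\end{align}
The constants $c,C\in(0,\infty)$ may change from line to line. They may depend on the model and on the sequence $(N,\rho)$, and on further parameters when indicated. We shall also use a consequence of Karamata's theorem: if $W$ is regularly varying with index $-\gamma$ and $s>\gamma>0$, then
\begin{align}\label{karamata}
\PP(|X|>x)=o(W(x))\ \Longrightarrow\ \EE\big[|X/\rho|^s\wedge1\big]=\frac{s}{\rho^s}\int_0^\rho x^{s-1}\PP(|X|>x)\,dx=o(W(\rho)).
\end{align}

Until the end of the section we take
$$\xi:=(X-a_\rho)/\rho,\qquad u_k:=U^k\ind_B,\qquad\psi(u):=u^{1+\beta}/\beta.$$
Subtracting a constant from the step only translates the hitting probabilities. Therefore
\begin{align}\label{mu}
\mu=M_n(\ind_B)/q_N.
\end{align}
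Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$. Under (\ref{D}), characteristic functions show that $\xi_1+\dots+\xi_j$ converges in law to $\mathcal N(0,s{\bf C})$ whenever $j/N\to s\in[0,\infty)$. Also, by the classical criterion for convergence of row sums \cite[Corollary 15.16]{kallenberg}, (\ref{D}) implies
\begin{align}\label{D2}
\big|\EE[\xi\ind_{\{|\xi|\leq1\}}]\big|+\EE[|\xi|^2\wedge1]\leq C/N.
\end{align}

The first approximation result is the usual branching particle approximation, stated in $L^1$.

\begin{lemma}\label{lemapprox}
Assume (\ref{D}). If $g\geq0$ is bounded and integrable and $k/N\to s\in[0,\infty)$, then
$$\big\|q_N^{-1}U^k(q_Ng)-V_sg\big\|_1\to0.$$
\end{lemma}
\begin{proof}
Put $w_k:=q_N^{-1}U^k(q_Ng)$ and $\psi_N(z):=zNh(q_Nz)$. Then
\begin{align}\label{duhamel}
w_k=P^kg-\frac1N\sum_{j=0}^{k-1}P^{k-1-j}\psi_N(Pw_j).
\end{align}
On $[0,\|g\|_\infty]$, the monotone functions $Nh(q_Nz)$ converge to $z^\beta/\beta$ by (\ref{slack}), hence uniformly. On this interval the $\psi_N$ have a common Lipschitz constant $K$, by (\ref{potterup}).

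Fix $t_0>s$. Translation is continuous in $L^1$, so the convergence of $\xi_1+\dots+\xi_j$ gives
$$\max_{j\leq t_0N}\|P^j\varphi-T_{j/N}\varphi\|_1\to0,\qquad\varphi\in L^1.$$
Since the operators are contractions, this is uniform for $\varphi$ in a compact subset of $L^1$. By (\ref{mild}), the curves $t\mapsto V_tg$ and $t\mapsto\psi(V_tg)$ are continuous in $L^1$. Put $\tilde w_j:=V_{j/N}g$. It follows that $\|\psi_N(P\tilde w_j)-\psi(\tilde w_j)\|_1\to0$ uniformly in $j\leq t_0N$. Replacing the integral in (\ref{mild}) by a Riemann sum, we see that $\tilde w_k$ satisfies (\ref{duhamel}) up to an error which is $o(1)$ in $L^1$, uniformly in $k\leq t_0N$. Hence
$$\|w_k-\tilde w_k\|_1\leq o(1)+\frac KN\sum_{j<k}\|w_j-\tilde w_j\|_1,\qquad k\leq t_0N.$$
Gronwall's inequality completes the proof.
\end{proof}

The next lemma takes the place of the maximal displacement estimates of \cite{zhang25}.

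\begin{lemma}\label{lemtest}
Assume (\ref{D}) and let $\delta\in(0,1]$. For all large $N$ and all $k\geq1$,
$$\int_{|x|\geq1+\delta}u_k(x)\,dx\leq C_\delta\Big(\frac kNq_N+\tau(\rho)G_k\Big).$$
\end{lemma}
\begin{proof}
In this proof constants may depend on $\delta$. Take a smooth $\zeta:\R^d\to[0,1]$ which is $0$ on $B$ and $1$ outside $B(1+\delta)$, and put $\phi:=\zeta^\alpha$. The first and second derivatives of $\phi$ are bounded by $C\zeta^{\alpha-2}$, and $\zeta$ is Lipschitz. By Taylor's formula, for $|y|\leq1$,
$$\phi(x-y)-\phi(x)+y\cdot\nabla\phi(x)\leq C|y|^2\zeta(x)^{\alpha-2}+C|y|^\alpha.$$
For $|y|>1$ we use $\phi(x-y)-\phi(x)\leq1$. Since $|a_\rho|/\rho\leq\tau(\rho)^{1/\alpha}$ by Jensen's inequality, we have $\EE[|\xi|^\alpha\wedge1]\leq2^\alpha\tau(\rho)$. Moreover $\phi$ attains its maximum at every point outside $B(1+\delta)$. Together with (\ref{D2}), these facts give
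\begin{align}\label{gen}
\EE[\phi(x-\xi)]-\phi(x)\leq C\big(N^{-1}\zeta(x)^{\alpha-2}+\tau(\rho)\big)\ind_{B(1+\delta)}(x).
\end{align}

We have $u_{j+1}=Pu_j-\Psi(Pu_j)$ and $u_{j+1}\leq Pu_j$. As $\Psi$ is non-decreasing,
$$\int u_{j+1}\phi-\int u_j\phi\leq\int u_j(x)\big(\EE[\phi(x-\xi)]-\phi(x)\big)dx-\int\Psi(u_{j+1})\phi.$$
Sum over $0\leq j<k$, and use (\ref{gen}), $u_0\zeta=0$ and $u_j\leq q_j$. This yields
\begin{align}\label{summed}
\int u_k\phi\leq\sum_{j=1}^k\int_{B(1+\delta)}u_j\zeta^{\alpha-2}\Big(\frac CN-h(u_j)\zeta^2\Big)dx+C\tau(\rho)G_k.
\end{align}
It remains to bound the integrand by a constant times $q_N/N$. Write $u_j(x)=zq_N$. The bound is clear if $z\leq1$. If $z>1$ and the integrand is positive, then $cz^{\beta/2}\zeta^2<C$ by (\ref{potterlow}). In that case $z\zeta^{\alpha-2}\leq z\zeta^{4/\beta}\leq(C/c)^{2/\beta}$, and the bound holds again.
\end{proof}

We now show that the factor $G_k$ cannot be removed. Under ${\bf P}$, let $D_n$ be the diameter of $\{S_w:|w|=n\}$, with $D_n=0$ if this set is empty. Let $X'$ be an independent copy of $X$.

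\begin{lemma}\label{lemdiam}
There are $c>0$ and $n_0$, depending only on the offspring law, such that for $n\geq n_0$ and $x>0$,
$${\bf P}(D_n>x)\geq c\min\big\{q_n,\ G_n\PP(|X-X'|>2x)\big\}.$$
\end{lemma}
\begin{proof}
We first count ancestors. Let $E_n$ be the event that generation $n$ is not empty. For $0\leq k\leq n$, let $Y_k$ be the number of particles of generation $n-k$ with descendants in generation $n$, so that $Y_0=Z_n(\R^d)$. By regular variation, there is $\gamma>0$ with $q_{2n}\geq2\gamma q_n$ for all $n$. Put $s=q_n/q_k$. Given $Z_{n-k}(\R^d)$, the variable $Y_k$ is binomial with success probability $q_k$. Thus
$$2\gamma q_n\leq q_{2n-k}=Q^{\circ(n-k)}(sq_k)={\bf E}\big[1-(1-s)^{Y_k}\big]\leq\gamma q_n+{\bf P}(sY_k\geq\gamma).$$
So ${\bf P}(Y_k\geq\gamma q_k/q_n\mid E_n)\geq\gamma$. The variable $\sum_{k=0}^nq_k\ind_{\{Y_k\geq\gamma q_k/q_n\}}$ is at most $G_n$, and its mean given $E_n$ is at least $\gamma G_n$. It is therefore at least $\gamma G_n/2$ with conditional probability at least $\gamma/2$. On that event $\sum_kY_k\geq\gamma^2G_n/(2q_n)$.

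Let $\mathcal E$ be the set of particles $w$ such that $w\preceq v$ for some, but not all, $v$ in generation $n$. Here $w\preceq v$ means that $w$ is $v$ or an ancestor of $v$. When $Y_k\geq2$, all the particles counted by $Y_k$ belong to $\mathcal E$. Hence $|\mathcal E|\geq\sum_kY_k-(n+1)$. Since $n=o(G_n/q_n)$, for large $n$ we get
\begin{align}\label{edges}
{\bf P}\Big(|\mathcal E|\geq\frac{\gamma^2G_n}{4q_n}\Big)\geq\frac\gamma2q_n.
\end{align}

Now condition on a genealogical tree $\mathbb T$ for which $E_n$ holds. On families of vectors $y=(y_w)_{1\leq|w|\leq n}$, define the seminorm
$$\|y\|:=\max_{|v|=|v'|=n}\Big|\sum_{w\preceq v}y_w-\sum_{w\preceq v'}y_w\Big|.$$
Then $D_n=\|(X_w)\|$. If $y$ has a single non-zero entry $y_w$ and $w\in\mathcal E$, then $\|y\|=|y_w|$. L\'evy's inequality \cite[Proposition 2.3]{lt} states that independent symmetric random vectors $\eta_i$ in a normed space satisfy $\PP(\max_i\|\eta_i\|>a)\leq2\PP(\|\sum_i\eta_i\|>a)$. It extends to seminorms by passing to the quotient. Let $(X'_w)$ be an independent copy of $(X_w)$, and apply the inequality to the entries of $(X_w-X'_w)$. With $\pi_x:=\PP(|X-X'|>2x)$, we obtain
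$$\tfrac12\min\{1,|\mathcal E|\pi_x\}\leq1-(1-\pi_x)^{|\mathcal E|}\leq2{\bf P}\big(\|(X_w-X'_w)\|>2x\mid\mathbb T\big)\leq4{\bf P}(D_n>x\mid\mathbb T).$$
Take expectations and use (\ref{edges}).
\end{proof}

We next collect what is needed about the limit. The semigroup $V_t$ preserves order, and $V_t\theta=(\theta^{-\beta}+t)^{-1/\beta}$ for constants $\theta>0$. Integration of (\ref{mild}) gives, for bounded integrable $g\geq0$,
\begin{align}\label{massV}
\|V_tg\|_1=\|g\|_1-\int_0^t\|\psi(V_sg)\|_1\,ds.
\end{align}
So $\|V_tg\|_1-\|V_tg'\|_1$ is non-increasing in $t$ when $g'\leq g$. Put
$$v_t:=\lim_{\theta\to\infty}V_t(\theta\ind_B)\leq t^{-1/\beta},\qquad\Phi_\theta(t):=\|V_t(\theta\ind_B)\|_1,\qquad\Phi_\theta(\infty):=\lim_{t\to\infty}\Phi_\theta(t).$$
By monotone convergence, $\Phi(t)=\|v_t\|_1$ and $v_{t+s}=V_sv_t$. Uniqueness in (\ref{mild}) gives the scaling relations
\begin{align}
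\|V_t(\theta\ind_{B(r)})\|_1&=r^{d-2/\beta}\Phi_{\theta r^{2/\beta}}(t/r^2),\label{scale}\\
I_{\tilde\psi}(t,r)&=(\beta\ell)^{-1/\beta}r^{d-2/\beta}\Phi(t/r^2)\quad\text{for }\tilde\psi(u)=\ell u^{1+\beta}.\label{scaleI}
\end{align}

\begin{lemma}\label{lemPhi}
(i) For $\delta,t\in(0,1]$, we have $\int_{|x|\geq1+\delta}v_t(x)\,dx\leq C_\delta t$.\\
(ii) On $(0,\infty)$, $\Phi$ is finite, positive, continuous and non-increasing, and $t^{1/\beta}\Phi(t)\to\omega_d$ as $t\to0$.\\
(iii) For every $t\in(0,\infty]$, $\Phi_\theta(t)\uparrow\Phi(t)$ as $\theta\to\infty$.\\
(iv) If $d\beta\leq2$, then $\Phi(\infty)=0$. If $d\beta>2$ and ${\bf C}$ is invertible, then $\Phi(\infty)>0$.
\end{lemma}
\begin{proof}
(i) Apply Lemmas \ref{lemapprox} and \ref{lemtest} to a step of law $\mathcal N(0,{\bf C})$, with $N=\lfloor\rho^2\rfloor$ and $k=\lfloor tN\rfloor$. Here $\tau(\rho)=O(\rho^{-\alpha})=o(q_N/G_N)$. Since $U^k(\theta q_N\ind_B)\leq u_k$, we obtain the bound for $V_t(\theta\ind_B)$, with a constant independent of $\theta$ and $t$.

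(ii) By (i), $\Phi(t)\leq\omega_d(1+\delta)^dt^{-1/\beta}+C_\delta t$ for $t\leq1$. Monotonicity and continuity follow from (\ref{massV}) with $g=v_s$, $s>0$. Also by (\ref{massV}),
\begin{align}\label{ode}
\Phi_\theta'(t)\geq-\beta^{-1}\|V_t(\theta\ind_B)\|_\infty^\beta\,\Phi_\theta(t).
\end{align}
As $\|V_t(\theta\ind_B)\|_\infty^\beta\leq(\theta^{-\beta}+t)^{-1}$, this gives $\Phi_\theta(t)\geq\omega_d(\theta^{-\beta}+t)^{-1/\beta}$. Hence $\Phi(t)\geq\omega_dt^{-1/\beta}$, and (ii) follows.

(iii) For finite $t$ this is monotone convergence. For $t=\infty$, use $0\leq\Phi(\infty)-\Phi_\theta(\infty)\leq\Phi(1)-\Phi_\theta(1)$.

(iv) If ${\bf C}$ is invertible, then $V_t\ind_B\leq T_t\ind_B\leq\min\{1,Ct^{-d/2}\}$. For $d\beta>2$, (\ref{ode}) now gives $\Phi_1(\infty)>0$. Next let $d\beta\leq2$, and suppose that $\Phi(\infty)=2a>0$. Since $v_t\leq T_{t-1}v_1$, there is $K$ such that $\int_{|x|\geq K\sqrt t}v_t\leq a$ for all $t\geq1$. Then $\int_{B(K\sqrt t)}v_t\geq a$, and Jensen's inequality gives $\|\psi(v_t)\|_1\geq ct^{-d\beta/2}$. This is not integrable at infinity, which contradicts (\ref{massV}).
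\end{proof}

For the infinite time horizon and for infinite variance, we use the concentration function $\kappa_j(\rho):=\sup_x\PP(|S_j-x|<\rho)$. We need two inequalities of Esseen \cite{esseen}, valid for $j,\rho\geq1$. If $Y$ is any coordinate of $X-X'$, then
\begin{align}\label{esseen1}
\kappa_j(\rho)\leq C\big(j\,\EE[(Y/\rho)^2\wedge1]\big)^{-1/2}.
\end{align}
If $X$ is non-degenerate, then
\begin{align}\label{esseen2}
\kappa_j(\rho)\leq C(\rho^2/j)^{d/2}.
\end{align}
The first is Theorem 3.1 there. The second follows from Theorem 6.2 there for $\rho=1$, and by covering for larger $\rho$. Neither requires any moments.

\begin{lemma}\label{leminf}
Assume that $d\beta>2$, $X$ is non-degenerate and $N=\lfloor\rho^2\rfloor\to\infty$.\\
(i) Let $g=\eta u_k$, where $\eta\in(0,1]$ and $k\geq0$ may depend on $\rho$. Suppose that $\|g\|_\infty\leq zq_N$ and $\|g\|_1\leq Kq_N$, where $z\leq z_0$. Then for large $N$ and all $t_0\geq0$,
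$$\sum_{j\geq t_0N}\Psi'\big(\|PU^jg\|_\infty\big)\leq C_{z_0}\int_{t_0}^\infty\min\{z,Ks^{-d/2}\}^{\beta'}ds<\infty.$$
(ii) If $\eps>0$ and $\|u_{\lfloor\eps N\rfloor}\|_1/q_N\to\infty$, then $M_\infty(\ind_B)/q_N\to\infty$.
\end{lemma}
\begin{proof}
(i) Put $\bar u_k:=U^k\ind_{B(2)}$. For $|y|<1$ we have $u_k(x)\leq\bar u_k(x+y)$. Averaging over $y\in B$ gives
$$P^ju_k(x)\leq\frac1{\omega_d}\int\bar u_k(x')\,\PP\big(|x'-x-\xi_1-\dots-\xi_j|<1\big)\,dx'\leq\frac{\kappa_j(\rho)}{\omega_d}\|\bar u_k\|_1.$$
Covering $B(2)$ by unit balls shows that $\|\bar u_k\|_1\leq C\|u_k\|_1$. So, by (\ref{esseen2}),
$$\|PU^jg\|_\infty\leq\|P^{j+1}g\|_\infty\leq q_N\min\big\{z,\ CK(N/(j+1))^{d/2}\big\}.$$
Now apply (\ref{potterup}) and compare the sum with an integral. The integral is finite because $d\beta'>2$.

(ii) Fix $K>0$ and put $k=\lfloor\eps N\rfloor$, $\eta=Kq_N/\|u_k\|_1$ and $g=\eta u_k$. Then $\eta\to0$, $\|g\|_1=Kq_N$ and $\|g\|_\infty\leq\eta q_k=o(q_N)$. By (i) with $z$ arbitrarily small, $\sum_{j\geq0}\Psi'(\|PU^jg\|_\infty)\to0$. Lemma \ref{lemmass} with $g'=0$ gives $M_\infty(\ind_B)\geq M_\infty(g)\geq(K-o(1))q_N$. Since $K$ is arbitrary, (ii) follows.
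\end{proof}

\noindent{\bf Proof of Theorem \ref{thkey}.}
Recall (\ref{mu}). For $\theta>0$ put $g_\theta:=\theta q_N\ind_B$, so that $g_\theta\leq\ind_B$ for large $N$.

(i) We claim that
\begin{align}\label{lowtheta}
\liminf M_n(g_\theta)/q_N\geq\Phi_\theta(t).
\end{align}
For type (a), this follows from Lemma \ref{lemapprox}. For type (b), Lemma \ref{lemmass} gives
$$M_\infty(g_\theta)\geq M_{\lceil t_0N\rceil}(g_\theta)\Big(1-\sum_{j\geq t_0N}\Psi'\big(\|PU^jg_\theta\|_\infty\big)\Big).$$
Use Lemma \ref{lemapprox} and Lemma \ref{leminf} (i) with $k=0$, and then let $t_0\to\infty$. This proves (\ref{lowtheta}). Letting $\theta\to\infty$ and using Lemma \ref{lemPhi} (iii), we get (i).

(ii) Consider type (a). Let $\delta\in(0,1]$, $0<\eps<t\wedge1$, $k=\lfloor\eps N\rfloor$ and $\theta=2\eps^{-1/\beta}$. For large $N$ we have $u_k\leq q_k\leq\theta q_N$. Apply Lemma \ref{lemmass} to $u_k\ind_{B(1+\delta)}\leq u_k$, and then Lemma \ref{lemtest}. We obtain
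$$M_n(\ind_B)=M_{n-k}(u_k)\leq M_{n-k}\big(\theta q_N\ind_{B(1+\delta)}\big)+C_\delta\big(\eps q_N+\tau(\rho)G_N\big).$$
By Lemma \ref{lemapprox} and (\ref{scale}),
$$\limsup\mu\leq(1+\delta)^{d-2/\beta}\,\Phi\Big(\frac{t-\eps}{(1+\delta)^2}\Big)+C_\delta\eps.$$
Let $\eps\to0$ and then $\delta\to0$. Since $\Phi$ is continuous, $\limsup\mu\leq\Phi(t)$. For type (b), the inequality $M_\infty\leq M_{\lfloor t_0N\rfloor}$ gives $\limsup\mu\leq\Phi(t_0)$ for every finite $t_0$. In both cases (ii) follows from (i).

(iii) Let $0<\eps<t\wedge1$ and $k=\lfloor\eps N\rfloor$. By Fubini's theorem, $\int_{|x|\geq2}u_k$ is the expected volume, under ${\bf P}$, of the part outside $B(2)$ of the union of the unit balls centered at $-(S_w-ka_\rho)/\rho$, $|w|=k$. If $D_k>6\rho$, then one of these balls lies entirely outside $B(2)$. For large $\rho$ we also have $\PP(|X-X'|>12\rho)\geq\frac12\PP(|X|>13\rho)$. Hence, by Lemma \ref{lemdiam},
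$$\int_{|x|\geq2}u_k\geq\omega_d{\bf P}(D_k>6\rho)\geq c\min\big\{q_k,\ G_k\PP(|X|>13\rho)\big\}.$$
Since $q_k\geq q_N$ and $G_k/G_N\to1$, there is $c_0>0$, \emph{independent of} $\eps$, such that $\liminf q_N^{-1}\int_{|x|\geq2}u_k\geq2c_0$. On the other hand, Lemmas \ref{lemapprox} and \ref{lemPhi} (i) give
$$\limsup q_N^{-1}\int_{|x|\geq2}U^kg_\theta\leq\int_{|x|\geq2}v_\eps\leq C\eps\qquad\text{for every }\theta.$$
Fix $\eps$ so small that $C\eps\leq c_0$. Then $\liminf\|u_k-U^kg_\theta\|_1/q_N\geq c_0$ for every $\theta$. By Lemma \ref{lemmass},
\begin{align}\label{excess}
M_n(\ind_B)\geq M_n(g_\theta)+\|u_k-U^kg_\theta\|_1\prod_{k\leq j<n}\Big(1-\Psi'\big(\|Pu_j\|_\infty\big)\Big).
\end{align}
The product does not depend on $\theta$. If it is eventually at least some $c_1>0$, then (\ref{lowtheta}) and (\ref{excess}) give $\liminf\mu\geq\Phi_\theta(t)+c_0c_1$. Letting $\theta\to\infty$ then proves (iii).

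We have $\Psi'(\|Pu_j\|_\infty)\leq2h(q_j)\leq C/j$. For type (a), this bounds the product from below. For type (b), pass to a subsequence along which $\mu$ tends to its lower limit and $\|u_k\|_1/q_N$ is either bounded or tends to infinity. In the first case, Lemma \ref{leminf} (i) with $g=u_k$ shows that $\sum_{j\geq k}\Psi'(\|Pu_j\|_\infty)$ is bounded. Its terms tend to $0$ uniformly, so the product is again bounded from below. In the second case, $\mu\to\infty$ by Lemma \ref{leminf} (ii).

(iv) Some coordinate $Y$ of $X-X'$ has infinite variance, so $A:=N\EE[(Y/\rho)^2\wedge1]\to\infty$. We have $\|PU^jg_\theta\|_\infty\leq\theta q_N\kappa_{j+1}(\rho)$. For type (a), (\ref{potterup}) and (\ref{esseen1}) give
$$\sum_{j<n}\Psi'\big(\|PU^jg_\theta\|_\infty\big)\leq C_\theta\int_0^{n/N}\min\{1,(As)^{-1/2}\}^{\beta'}ds\to0.$$
By Lemma \ref{lemmass}, $\liminf\mu\geq\theta\omega_d$ for every $\theta$. Type (b) follows from type (a) with $n=N$ and Lemma \ref{leminf} (ii).\qed

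\section{Proofs of Theorems \ref{th2} and \ref{th3}: Finite Offspring Variance}\label{secfinite}
We start with some observations used in both proofs. Let $N=\lfloor\rho^2\rfloor$ and $\EE[|X|^2]<\infty$. Then $N|\EE[X]-a_\rho|/\rho\leq\EE[|X|^2\ind_{\{|X|>\rho\}}]\to0$. By the central limit theorem, (\ref{D}) holds with ${\bf C}$ the covariance matrix of $X$. If $\sigma^2<\infty$, then $\beta=1$, and (\ref{slack}) gives
\begin{align}\label{kolm}
q_N\sim\frac2{\sigma^2\rho^2},\qquad\frac{G_N}{q_N}\sim2\rho^2\log\rho.
\end{align}

\begin{lemma}\label{lemsub}
Assume $\sigma^2<\infty$ and $\EE[|X|^2]<\infty$. Let $N=\lfloor\rho^2\rfloor$, and let $\rho$ range either over $(1,\infty)$ or over $\{r\sqrt n:n\geq1\}$ for a fixed $r>0$.\\
(i) If (\ref{tail}) holds, then $\tau(\rho)G_N/q_N\to0$ as $\rho\to\infty$.\\
(ii) In any case, $\liminf_{\rho\to\infty}\tau(\rho)G_N/q_N=0$.\\
(iii) If (\ref{tail}) fails, then $\limsup_{\rho\to\infty}\PP(|X|>13\rho)G_N/q_N>0$.
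\end{lemma}
\begin{proof}
The functions $\tau(\rho)$ and $\PP(|X|>13\rho)$ are monotone, and the ratio of consecutive terms of $r\sqrt n$ tends to $1$. So it is enough to let $\rho$ range over $(1,\infty)$. Parts (i) and (iii) follow from (\ref{kolm}) and (\ref{karamata}). For (ii), Fubini's theorem gives
$$\int_0^\infty\rho\,\tau(\rho)\,d\rho=\Big(\frac12+\frac1{\alpha-2}\Big)\EE[|X|^2]<\infty.$$
As $1/(\rho\log\rho)$ is not integrable at infinity, $\liminf\rho^2\log\rho\,\tau(\rho)=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th2}.}
Take $\rho=r\sqrt n$ and $N=\lfloor\rho^2\rfloor$. This is a sequence of type (a) with $t=r^{-2}$. If $\sigma^2<\infty$, then (\ref{poisson}) and (\ref{kolm}) give
$$-\log\PP(R_n\geq r\sqrt n)=\Big(\frac2{\sigma^2}+o(1)\Big)\mu.$$
So (ii) follows from Theorem \ref{thkey} (iv).

In the setting of (i), we have $F_2(r)=2\sigma^{-2}\Phi(r^{-2})$ by (\ref{scaleI}). The stated properties of $F_2$ follow from Lemma \ref{lemPhi}. Theorem \ref{thkey} (i), (ii) and Lemma \ref{lemsub} (ii) show that $\liminf\mu=\Phi(r^{-2})$. If (\ref{tail}) holds, then $\mu\to\Phi(r^{-2})$, by Lemma \ref{lemsub} (i). If it fails, then Lemma \ref{lemsub} (iii) and Theorem \ref{thkey} (iii), applied along a subsequence, give $\limsup\mu>\Phi(r^{-2})$. This proves (i).

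For (iii), let $\nu$ have law $\{p_k\}_{k\geq0}$. For a large integer $K$, put $e_K:=\EE[\nu\mid\nu\geq K]$. Let $\tilde\nu=\nu$ on $\{\nu<K\}$. On $\{\nu\geq K\}$, let $\tilde\nu$ take the values $\lfloor e_K\rfloor$ and $\lfloor e_K\rfloor+1$, with conditional mean $e_K$. Then $\tilde\nu$ has mean $1$ and a finite variance $\tilde\sigma^2$, and $\tilde\sigma^2\to\infty$ as $K\to\infty$. The piecewise linear interpolation of $k\mapsto s^k$ is convex, so Jensen's inequality gives $\EE[s^{\tilde\nu}]\leq\EE[s^\nu]$ for $s\in[0,1]$. Thus replacing $\nu$ by $\tilde\nu$ increases $Q$, and hence increases $\Lambda_n$. Applying (i) to $\tilde\nu$, we get
$$\liminf_{n\to\infty}\Lambda_n(B(r\sqrt n))\leq2\tilde\sigma^{-2}\Phi(r^{-2}).$$
Here $\Phi$ is defined with $\beta=1$ and does not depend on $K$. Let $K\to\infty$. The last assertion of the theorem follows from (i)--(iii), applied at continuity points of the limit law.\qed

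\medskip
\noindent{\bf Proof of Theorem \ref{th3} (i) and (ii).}
We first check (\ref{conj3a}), assuming only (\ref{H}) with $d\beta>2$ and that $X$ is non-degenerate. By monotonicity, the limit exists with $F_d(r)=\Lambda_\infty(B(r))\leq\omega_dr^d$. Apply Lemma \ref{lemmass} with $\xi=X$, $g=\frac12\ind_{B(r)}$ and $g'=0$. This gives
$$F_d(r)\geq\frac{\omega_dr^d}2\prod_{j\geq1}\Big(1-\Psi'\big(\kappa_j(r)/2\big)\Big).$$
The product is positive, by (\ref{esseen2}) and the bound $\Psi'(s)\leq Cs^{\beta'}$.

Now let $\sigma^2<\infty$, and consider sequences of type (b). By (\ref{kolm}),
$$F_d(\rho)/\rho^{d-2}=(2\sigma^{-2}+o(1))\mu.$$
If $\EE[|X|^2]<\infty$, then ${\bf C}$ is invertible, and $C_d=2\sigma^{-2}\Phi(\infty)\in(0,\infty)$ by (\ref{scaleI}) and Lemma \ref{lemPhi}. Parts (i) and (ii) follow from Theorem \ref{thkey} and Lemma \ref{lemsub}, exactly as in the previous proof.\qed

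\medskip
\noindent{\bf Proof of Theorem \ref{th3} (iii).}
Let $\psi(u)=u^2$ and let ${\bf C}$ be the identity. We must show that $\Phi(\infty)/(d^2\omega_d)$ converges to a constant $c_*\in[1/8,\infty)$. The last assertion then follows from Stirling's formula, which gives $\omega_d^{2/d}\sim2\pi e/d$. The idea is to magnify a shell of width $1/d$ around the unit sphere.

\emph{Step 1: a one-dimensional limit.} Write radial functions in the variable $y=d\log|x|$. Lebesgue measure becomes $\omega_de^ydy$, and $\ind_B$ becomes $\chi:=\ind_{(-\infty,0)}$. In this proof $\|\cdot\|$ is the norm of $\mathbb L:=L^1(\R,e^ydy)$. Let $T^d_s$ be the action of $T_{s/d^2}$ in the variable $y$. With $W=(W^{(1)},\dots,W^{(d)})$ a standard Brownian motion and $e_1$ the first basis vector,
$$T^d_sg(y)=\EE\big[g\big(d\log|e^{y/d}e_1+W_s/d|\big)\big].$$
Since $|W_s|^2/d\to s$ in probability, the argument of $g$ converges in law to $y+W^{(1)}_s+s/2$ as $d\to\infty$. Put $T^\infty_sg(y):=\EE[g(y+W_s^{(1)}+s/2)]$. For $3\leq d\leq\infty$, the semigroup $T^d$ preserves $e^ydy$ and is symmetric with respect to it. By Scheff\'e's lemma, $\|T_s^dg-T_s^\infty g\|\to0$ for continuous $g\geq0$ with compact support. By density, this holds for all $g\in\mathbb L$.

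For $\theta>0$ and $3\leq d\leq\infty$, let $w^d$ be the bounded non-negative solution of
$$w^d_s=\theta T_s^d\chi-\int_0^sT^d_{s-s'}\big[(w^d_{s'})^2\big]ds'.$$
For finite $d$, it is $d^{-2}V_{s/d^2}(\theta d^2\ind_B)$ written in the variable $y$. Put
\begin{align}\label{cstar}
A_d(\theta):=\lim_{s\to\infty}\|w_s^d\|=\theta-\int_0^\infty\|(w_s^d)^2\|\,ds,\qquad c_*:=\sup_{\theta>0}A_\infty(\theta).
\end{align}
Thus $\Phi_{\theta d^2}(\infty)=d^2\omega_dA_d(\theta)$. Since $0\leq w^d\leq\theta$, subtracting the equations gives
$$\|w_s^d-w_s^\infty\|\leq\eps_d(s)+2\theta\int_0^s\|w^d_{s'}-w^\infty_{s'}\|\,ds',$$
where
$$\eps_d(s):=\theta\|(T^d_s-T^\infty_s)\chi\|+\int_0^s\big\|(T^d_{s-s'}-T^\infty_{s-s'})[(w^\infty_{s'})^2]\big\|ds'.$$
The functions $\eps_d$ tend to $0$ pointwise and are uniformly bounded on compact intervals. By Gronwall's inequality, $\|w_s^d-w_s^\infty\|\to0$ for each $s$.

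\emph{Step 2: the lower bound.} We have $\|(w_s^d)^2\|\leq\theta^2k_d(s)$, where
$$k_d(s):=\|(T_s^d\chi)^2\|=\int_{-\infty}^0T_{2s}^d\chi(y)\,e^ydy,$$
and $k_d(s)\to k_\infty(s)$. Solving Poisson's equation gives the potentials
$$\int_0^\infty T_t\ind_B(x)\,dt=\frac1{d-2}-\frac{|x|^2}d\quad(|x|\leq1),\qquad\int_0^\infty T^\infty_s\chi(y)\,ds=2-2y\quad(y\leq0).$$
It follows that
$$\int_0^\infty k_d(s)\,ds=\frac{2d^2}{d^2-4}\ \longrightarrow\ 2=\int_0^\infty k_\infty(s)\,ds.$$
By the generalized dominated convergence theorem,
\begin{align}\label{Aconv}
\lim_{d\to\infty}A_d(\theta)=A_\infty(\theta)\in[\theta-2\theta^2,\theta].
\end{align}
Hence $\liminf_d\Phi(\infty)/(d^2\omega_d)\geq c_*\geq1/8$.

\emph{Step 3: the upper bound.} Here constants do not depend on $d$. Fix $\delta,\eps>0$. Take a smooth $\zeta:\R\to[0,1]$ which is $0$ on $(-\infty,0]$ and $1$ on $[\delta,\infty)$, and put $\phi(x):=\zeta(y)^4$. Then
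$$\frac12\Delta\phi=\frac{d^2}2e^{-2y/d}\Big((\zeta^4)''+\frac{d-2}d(\zeta^4)'\Big)\leq C_\delta d^2\zeta^2\ind_{\{0<y<\delta\}}.$$
The shell $\{0<y<\delta\}$ has volume $(e^\delta-1)\omega_d$. For $V=V_t(\theta\ind_B)$, we have $C_\delta d^2\zeta^2V-\zeta^4V^2\leq C_\delta^2d^4/4$. So (\ref{mild}) gives
$$\frac{d}{dt}\int V\phi=\int\Big(\frac12V\Delta\phi-V^2\phi\Big)\leq C'_\delta d^4\omega_d,$$
and $\int V\phi=0$ at time $0$. Take $t=\eps/d^2$, put $r=e^{\delta/d}$ and let $\theta\to\infty$. We get
$$\int_{|x|\geq r}v_t\leq C_\delta'\eps d^2\omega_d,\qquad v_t\leq d^2/\eps.$$
By (\ref{massV}) and (\ref{scale}), for $d$ so large that $r^2\leq2$,
$$\Phi(\infty)\leq\lim_{s\to\infty}\big\|V_s\big(\eps^{-1}d^2\ind_{B(r)}\big)\big\|_1+C'_\delta\eps d^2\omega_d\leq d^2\omega_d\big(e^\delta A_d(2/\eps)+C_\delta'\eps\big).$$
With (\ref{Aconv}), this yields
$$c_*\leq\limsup_{d\to\infty}\frac{\Phi(\infty)}{d^2\omega_d}\leq e^\delta A_\infty(2/\eps)+C'_\delta\eps\leq e^\delta c_*+C_\delta'\eps.$$
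The third expression is finite, so $c_*<\infty$. Let $\eps\to0$ and then $\delta\to0$.\qed

\section{Proof of Theorem \ref{thstable}: Offspring Laws in a Stable Domain of Attraction}\label{secstable}
The three parts correspond to three choices of the sequence in Theorem \ref{thkey}.

\medskip
\noindent{\bf Case 1: $d\beta<2$.} On the scale $b_n$ the motion disappears, so we shall have ${\bf C}=0$.
\begin{proof}
The sequence $b_n$ is strictly increasing and regularly varying with index $1/(d\beta)>1/2$. Put $n(x):=\min\{n:b_n\geq x\}$ and $W(x):=x^{-d}/G_{n(x)}$. Then $W$ is regularly varying with index $-d$, and $W(b_n)=q_n/G_n$. Since $b_{n+1}/b_n\to1$, for any fixed $K>0$,
\begin{align}\label{equiv}
\PP(|X|>Kb_n)=o(q_n/G_n)\quad\Longleftrightarrow\quad\PP(|X|>x)=o(W(x)).
\end{align}
If $\beta<1$, then $W(x)$ is of order $x^{-d}$. If $d=1$ and $\sigma^2<\infty$, it is of order $1/(x\log x)$. This gives the two reformulations in the theorem.

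Suppose that the conditions in (\ref{equiv}) hold, and take $N=n$ and $\rho=rb_n$. By (\ref{karamata}), $\tau(\rho)=o(q_n/G_n)$. We claim that $n\EE[|X/\rho|^2\wedge1]\to0$. If $d=1$, then (\ref{karamata}) with $s=2$ shows that the expectation is $o(q_n/G_n)=o(1/n)$. If $d\geq2$, then $\PP(|X|>x)=O(x^{-2})$, and the expectation is $O(\rho^{-2}\log\rho)=o(1/n)$. Truncation and Chebyshev's inequality now give
$$\PP(|S_n-na_\rho|>\eps\rho)\leq(1+\eps^{-2})\,n\EE[|X/\rho|^2\wedge1]\to0,\qquad\eps>0.$$
So (\ref{D}) holds with ${\bf C}=0$. For this matrix, $v_1=\ind_B$ and $\Phi(1)=\omega_d$. Since $\rho^dq_n=r^d$, Theorem \ref{thkey} (ii) gives $\Lambda_n(B(rb_n))\to\omega_dr^d$.

Conversely, suppose that $\Lambda_n(B(\rho))\to\omega_dr^d$ with $\rho=rb_n$. By Fubini's theorem, $\Lambda_n(B(\rho))$ is the expected volume, under ${\bf P}$, of the union of the balls of radius $\rho$ centered at $-S_w$, $|w|=n$. If $D_n>2\rho$, two of these balls are disjoint. Therefore
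$$\Lambda_n(B(\rho))\geq\omega_d\rho^d\big(q_n+{\bf P}(D_n>2\rho)\big)=\omega_dr^d\big(1+{\bf P}(D_n>2\rho)/q_n\big).$$
Hence ${\bf P}(D_n>2\rho)=o(q_n)$, and Lemma \ref{lemdiam} gives $\PP(|X-X'|>4\rho)=o(q_n/G_n)$. For large $n$ this probability is at least $\frac12\PP(|X|>5\rho)$. Now apply (\ref{equiv}) with $K=5r$.
\end{proof}

\noindent{\bf Case 2: $d\beta=2$.} This case is parallel to Theorem \ref{th2}, except that $G_n$ is bounded.
\begin{proof}
Take $\rho=r\sqrt n$ and $N=\lfloor\rho^2\rfloor$, so that $t=r^{-2}$. By (\ref{slack}), $\rho^dq_N\to(\beta\ell)^{-1/\beta}$. If $\EE[|X|^2]=\infty$, then $\Lambda_n(B(\rho))\to\infty$ by Theorem \ref{thkey} (iv).

Let $\EE[|X|^2]<\infty$, so that (\ref{D}) holds. By (\ref{scaleI}), the stated convergence is equivalent to $\mu\to\Phi(r^{-2})$. Also, $G_N/q_N$ is of order $\rho^d$. If $x^d\PP(|X|>x)\to0$, then (\ref{karamata}) and Theorem \ref{thkey} (ii) give $\mu\to\Phi(r^{-2})$. Otherwise, by monotonicity of the tail, $\rho^d\PP(|X|>13\rho)$ is bounded away from $0$ along a subsequence of $n$. Theorem \ref{thkey} (iii) then gives $\limsup\mu>\Phi(r^{-2})$.
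\end{proof}

\noindent{\bf Case 3: $d\beta>2$.} Here we use the infinite time horizon.
\begin{proof}
Statement (\ref{conj3a}) was proved in Section \ref{secfinite} under the present assumptions. Along sequences of type (b), $\mu=F_d(\rho)/(\rho^dq_{\lfloor\rho^2\rfloor})$. If $\EE[|X|^2]=\infty$, apply Theorem \ref{thkey} (iv).

Let $\EE[|X|^2]<\infty$. Then (\ref{D}) holds with an invertible ${\bf C}$, and $\Phi(\infty)\in(0,\infty)$ by Lemma \ref{lemPhi}. The function $W(x):=q_{\lfloor x^2\rfloor}/G_{\lfloor x^2\rfloor}$ is regularly varying with index $-2/\beta>-\alpha$. If $\PP(|X|>x)=o(W(x))$, then (\ref{karamata}) and Theorem \ref{thkey} (ii) give $\mu\to\Phi(\infty)$. Otherwise, $\PP(|X|>13\rho)/W(\rho)$ is bounded away from $0$ along some sequence $\rho\to\infty$. Theorem \ref{thkey} (iii) then gives $\limsup\mu>\Phi(\infty)$.
\end{proof}

\end{document}
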